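\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{Main}{Theorem}
\newtheorem{Theo}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lemm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VF}{\mathrm{VF}_{\res,\iota}}
\newcommand{\ec}{\preceq_{\exists}}
\setlist[enumerate]{label=(\roman*)}

\title[Decidable fragments with a total residue map]{The boundary of decidability for valued fields with a total residue map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

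\begin{abstract}
Kartas proved that $k(\!(t)\!)$ with the constant term map $\res$ is undecidable when $k$ is infinite. We show that \textit{every} non-trivially valued field with a lift of an infinite residue field and a total residue map is undecidable, already for parameter-free sentences with prefix $\exists\exists\forall$. In contrast, for every field $k$, the existential theory of $(k(\!(t)\!),\res,\iota)$, where $\iota$ is the lift, is Turing equivalent to that of $k$. In characteristic $0$ this remains true with a constant for $t$. For $(\C(\!(t)\!),\res,\iota)$ we determine all decidable prefixes: $Q_1\cdots Q_n$ is decidable if and only if $Q_2=\dots=Q_n$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $k$ be a field. The \textit{total residue map} of $k(\!(t)\!)$ is
$$\res:\sum_i c_it^i\mapsto c_0 .$$
Kartas \cite{Kar} introduced the theory $\VF$ of valued fields $K$ with a lift $\iota:k\to K$ of the residue field and a $k$-linear map $\res:K\to k$ extending the residue map. The language $L_{\res}$ has sorts for $K$, $k$ and the value group, and symbols for $v$ and $\res$. Further subscripts indicate symbols for $\iota$ and $t$. The basic examples are the Hahn fields $k(\!(t^\Gamma)\!)$ and the Puiseux field $k\{\!\{t\}\!\}$, for which we put $\Gamma=\Q$. We always assume $\Gamma\neq0$, fix $1\in\Gamma^{>0}$ and write $t=t^1$.

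For infinite $k$, two undecidability results on these fields are given in \cite{Kar}:
\begin{enumerate}[label=(\arabic*)]
\item With a constant for $t$, the $\exists\forall$-theory is undecidable. (The role of $\iota$ here is discussed below.)
\item If $\Gamma$ has rank $1$, then $(\mathbb N,+,\cdot)$ is interpretable without parameters.
\end{enumerate}
Our first theorem needs no parameter, no power series and no condition on the rank, and it uses only three quantifiers. Quantifiers in an explicit prefix range over the field sort.

\begin{Main}\label{A}
Let $K\models\VF$ be non-trivially valued with infinite residue field. The set of $L_{\res,\iota}$-sentences with prefix $\exists\exists\forall$ that hold in $K$ is undecidable. The same is true for the prefix $\forall\exists\forall$. In $L_{\res}$, the $\exists\forall\exists$-theory of $K$ is undecidable.
\end{Main}

One would next like to remove the universal quantifier, that is, to solve Hilbert's tenth problem with $\res$ in the negative. This is impossible unless the residue field is already at fault.

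\begin{Main}\label{B}
Let $k$ be any field, and let $K$ be $k(\!(t^\Gamma)\!)$ or $k\{\!\{t\}\!\}$.
\begin{enumerate}
\item The existential $L_{\res,\iota}$-theory of $K$ is Turing equivalent to the existential theory of $k$.
\item If $\operatorname{char}k=0$, the existential $L_{\res,\iota,t}$-theory of $K$ is Turing equivalent to the join of the existential theories of $k$ and $(\Gamma,+,<,1)$.
\end{enumerate}
\end{Main}

Without $\res$ and $\iota$, part (i) is due to Anscombe--Fehm \cite{AF}. Like them, we rely on Kuhlmann's theory of tame fields. In characteristic $0$ we also prove existential Ax--Kochen--Ershov principles (Theorem \ref{ake}). They show that Theorem \ref{A} is optimal.

\begin{Main}\label{C}
Let $K$ be as in Theorem \ref{B}, with $\operatorname{char}k=0$ and with $k$ and $(\Gamma,+,<,1)$ decidable. For example, $K=\C(\!(t)\!)$ or $\C\{\!\{t\}\!\}$.
\begin{enumerate}
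\item The set of $L_{\res,\iota}$-sentences with prefix $Q_1\cdots Q_n$ that hold in $K$ is decidable if and only if $Q_2=\dots=Q_n$.
\item In $L_{\res}$ and in $L_{\res,t}$, the $\exists\forall$-theory of $K$ is decidable and the $\exists\forall\exists$-theory is undecidable.
\end{enumerate}
\end{Main}

Part (ii) calls for a comment, since the arXiv version of \cite{Kar} states (1) in $L_{\res,t}$. The sentences used there contain a quantifier ``for all $y\in k$'', with $y$ occurring in terms of the field sort. They are $\exists\forall$ when $\iota$ is in the language. Without $\iota$, the condition $y\in k$ is expressed by a universal formula, and the sentences become $\exists\forall\exists$. Thus (1) is correct in $L_{\res,\iota,t}$, but by (ii) it fails for $\C(\!(t)\!)$ in the three-sorted language $L_{\res,t}$. The undecidability of the full theory is not affected.

We do not prove Theorem \ref{B}(ii) or Theorem \ref{C} in positive characteristic. By Becker--Denef--Lipshitz \cite{BDL}, $\res$ is existentially definable in $\F_p(\!(t)\!)$ using $t$. So for $k=\F_p$ and $\Gamma=\Z$, the analogue of Theorem \ref{B}(ii) amounts to the open problem of deciding the existential theory of $\F_p(\!(t)\!)$ with $t$. See \cite{DS,ADF,AF26} for conditional and partial results.

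\subsection*{Conventions}
A \textit{model} is a model of $\VF$. We write $k_K$, $\Gamma_K$, $\Oo_K$, $\m_K$ for the residue field, value group, valuation ring and maximal ideal, and $K^h$ for the henselization. We identify $k_K$ with its lift, and inclusions respect lifts. Every subfield of a model $K$ that contains $k_K$ is a submodel. An embedding of valued fields, not required to preserve $\res$, is called a \textit{valued embedding}.

\section{Undecidability with three quantifiers}
Let $K$ be a model with residue field $k$.

\subsection{Coding three polynomials by one element}
The following is a variant of the function $y\mapsto\res(a/(1-ty))$ of \cite[\S2.1]{Kar}. For $u,a\in K$ with $v(u)<0$, define $F_0,F_1,F_2:k\to k$ by
$$F_i(y)=\res\Big(\frac{au^i}{u^3-y}\Big).$$

\begin{Lemm}\label{code}
Let $v(u)<0$ and $P_0,P_1,P_2\in k[Y]$. There is $a\in k[u]$ such that $F_i(y)=P_i(y)$ for all $y\in k$ and $i=0,1,2$.
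\end{Lemm}
\begin{proof}
For $a\in k[u]$ and $l\geq1$ put $\mu_l(a)=\res(au^{-l})$. Then $\mu_l(u^l)=1$, and $\mu_l(u^m)=0$ for $l>m$. Hence every finitely supported sequence in $k$ has the form $(\mu_l(a))_{l\ge1}$. Expanding the geometric series until the remainder lies in $\m_K$ gives
$$F_i(y)=\sum_{n\geq0}\mu_{3n+3-i}(a)\,y^n .$$
Each $l\geq1$ occurs exactly once among the indices $3n+3-i$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
\begin{fact}[Gurevich \cite{Gur}; see {\cite[\S4.1]{BGG}}]\label{gur}
Consider sentences $\forall x\,\psi(x)$, where $\psi$ is quantifier-free in the language with equality and two unary function symbols. They form a conservative reduction class. In particular, no computable set contains all those with a finite model and none of the unsatisfiable ones.
\end{fact}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Psi$ be a sentence as in Fact \ref{gur}. Consider the following condition on $u,a\in K$ with $v(u)<0$:
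\begin{itemize}
\item[$(*)$] The set $S=\{y\in k:F_0(y)=0\}$ contains $0$ and is closed under $F_1$ and $F_2$, and $(S,F_1,F_2)\models\Psi$.
\end{itemize}
If $\Psi$ is unsatisfiable, $(*)$ never holds. Suppose that $\Psi$ has a finite model. As $k$ is infinite, we may take its domain to be a subset of $k$ containing $0$. By interpolation and Lemma \ref{code}, for every $u$ with $v(u)<0$ there is $a$ satisfying $(*)$. By Fact \ref{gur}, it remains to express $(*)$ effectively with few quantifiers.

After introducing variables for subterms, $(*)$ takes the form $\forall y_1,\dots,y_r\in k\ \Theta$, where $\Theta$ is a Boolean combination of equalities between $0$, the $y_j$ and the $F_i(y_j)$. For a single field variable $z$, define terms
$$z_1=z,\qquad y_j=\res(z_j),\qquad z_{j+1}=u\,(z_j-\iota(y_j)),\qquad q=z_{r+1}.$$
Let $G$ be the equation $q\prod_j(u^3-\iota(y_j))=1$. When $G$ holds, $F_i(y_j)$ is the value of the term
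$$\res\Big(au^iq\prod_{l\neq j}(u^3-\iota(y_l))\Big),$$
so $\Theta$ becomes quantifier-free. Every $(y_1,\dots,y_r)\in k^r$ arises from some $z$ satisfying $G$, namely
$$z=\sum_{j=1}^r y_ju^{1-j}+u^{-r}\prod_{j=1}^r(u^3-y_j)^{-1}.$$
Hence $(*)$ is equivalent to $\forall z\,(G\to\Theta)$. The required sentences are
$$\exists u\exists a\forall z\,\big(v(u)<0\wedge(G\to\Theta)\big),\qquad \forall u\exists a\forall z\,\big(v(u)<0\to(G\to\Theta)\big).$$

For $L_{\res}$, note that the definition of $k$ in \cite[Lemma 2.1.1]{Kar} works in every model:
$$x\in k\iff\forall w\ \ \res(xw)=\res(x)\res(w).$$
Indeed, for $x\notin k$ the equation fails at $w=(x-\res(x))^{-1}$. Now quantify universally over $q$ and over field variables $x_1,\dots,x_r$ that replace the $\iota(y_j)$, put $y_j=\res(x_j)$, and add the hypotheses $x_j\in k$ to $G$. This gives an $\exists\forall\exists$-sentence.
\end{proof}

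\section{Prescribing total residues}
\subsection{Generalities on valued fields}
We use Abhyankar's inequality freely. A finite-dimensional $k_K$-subspace of a valued field $K$ with a lift has a basis with distinct values. The ring $\Oo_{K^h}$ is the henselization of the local ring $\Oo_K$. In rank $1$, the field $K$ is dense in $K^h$.

\begin{fact}[{\cite[Lemma 1.2.1]{Kar}}]\label{lift}
Let $K\subseteq M$ be valued fields with lifts. If $\beta_1,\dots,\beta_n\in k_M$ are linearly independent over $k_K$ and $b_i\in K$, then $v(\sum\beta_ib_i)=\min v(b_i)$.
\end{fact}
So for a field $k_K\subseteq k'\subseteq k_M$, the compositum $Kk'$ is the fraction field of $K\otimes_{k_K}k'$. Its valuation depends only on $K$ and $k'$, its value group is $\Gamma_K$, and its residue field is $k'$.

\begin{fact}[Kaplansky \cite{Kap}, Theorems 1--3]\label{kap}
Suppose that $K$ has no proper immediate algebraic extension, and let $x\notin K$ lie in a valued extension. Then $K(x)/K$ is immediate if and only if $v(x-K)=\{v(x-a):a\in K\}$ has no maximum. In that case, if $z$ lies in a valued extension and $v(z-a)=v(x-a)$ for all $a\in K$, then $z$ is transcendental over $K$ and $x\mapsto z$ defines a valued isomorphism $K(x)\to K(z)$ over $K$.
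\end{fact}

\begin{fact}[Kuhlmann \cite{Kuh}]\label{tame}
\leavevmode
\begin{enumerate}
\item Tame fields are henselian, perfect and defectless, and they are axiomatized by a computable theory. Henselian fields of residue characteristic $0$ are tame. So are Hahn fields with perfect residue field and divisible value group.
\item If $L$ is tame and $K$ is relatively algebraically closed in $L$ with $k_K=k_L$, then $K$ is tame and $\Gamma_L/\Gamma_K$ is torsion-free.
\item Let $F$ be the henselization of a finitely generated extension of transcendence degree $1$ of a tame field $K$. If $k_F=k_K$ and $\Gamma_F/\Gamma_K$ is torsion-free, then $F=K(x)^h$ for some $x$, where either
\begin{center}
(a) $\Gamma_F=\Gamma_K\oplus\Z v(x)$, \quad or \quad (b) $F/K$ is immediate.
\end{center}
\end{enumerate}
\end{fact}
Part (iii) combines the generalized stability theorem with henselian rationality; see \cite[Theorems 1.8 and 1.10]{Kuh}.

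\subsection{Moving a value-transcendental element}
All our decidability results rest on the next lemma. Its point is that a suitable perturbation of $x$ changes the total residue of one element with a pole, without affecting elements with smaller poles.

\begin{Lemm}\label{move}
Let $K$ be a valued field with lift $k$, contained in a henselian model $M$. Let $F=K(x)^h$ with $\Gamma_F=\Gamma_K\oplus\Z v(x)$, and let $\theta:\Gamma_F\to\Gamma_M$ be an embedding of ordered groups over $\Gamma_K$. Let $g_1,\dots,g_n\in F$ satisfy
$$v(g_1)<\dots<v(g_n)<0,\qquad v(g_i)\in\Gamma_K+m_iv(x),$$
where the integers $m_i$ are non-zero in $k$. Then for any $c_1,\dots,c_n\in k_M$ there is a valued $K$-embedding $\tau:F\to M$ inducing $\theta$ with $\res(\tau g_i)=c_i$ for all $i$.
\end{Lemm}
\begin{proof}
Each $y\in M$ with $v(y)=\theta(v(x))$ gives a valued $K$-embedding $\tau_y:F\to M$ with $x\mapsto y$, and $\tau_y$ induces $\theta$. Let $\varepsilon\in\m_M$ and $y'=y(1+\varepsilon)$. We claim that
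$$\tau_{y'}(f)\in\tau_y(f)(1+\varepsilon\Oo_M)\qquad\text{for all }f\in F^\times.$$
This holds for polynomials in $x$, because their monomials have distinct values. Hence it holds on $K(x)^\times$. So $\tau_y$ and $\tau_{y'}$ induce the same local homomorphism from $\Oo_{K(x)}$ to the henselian ring $\Oo_M/\varepsilon\Oo_M$, and therefore the same homomorphism on $\Oo_F$. This proves the claim for units of $\Oo_F$. Every element of $F$ is a unit times an element of $K(x)$, so the claim follows.

Write $g_i=bx^{m_i}(1+h)$ with $b\in K$ and $h\in\m_F$. Applying the claim to $h$, we get
$$\tau_{y'}(g_i)-\tau_y(g_i)\in\varepsilon\,\tau_y(g_i)\,(m_i+\m_M).$$
For $c\in k_M$ take $\varepsilon=c/(m_i\tau_y(g_i))$. Passing from $y$ to $y'$ then adds $c$ to the total residue of the image of $g_i$. For $j>i$, it changes the image of $g_j$ only by an element of $\m_M$. We can thus correct the total residues in the order $i=n,n-1,\dots,1$.
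\end{proof}

\section{The existential theory in arbitrary characteristic}
Let $p$ be the characteristic exponent, so that $p=1$ in characteristic $0$. Call a model \textit{Frobenius} if it satisfies $\res(x^p)=\res(x)^p$ for all $x$. Hahn and Puiseux fields are Frobenius.

\subsection{Transfer from tame models}
\begin{Prop}\label{transfer}
Let $L$ be a tame Frobenius model with divisible value group, and let $M$ be a henselian non-trivially valued Frobenius model. Suppose that every existential sentence true in $k_L$ is true in $k_M$. Then every existential $L_{\res,\iota}$-sentence $\varphi$ true in $L$ is true in $M$.
\end{Prop}
\begin{proof}
Passing to an elementary extension of $M$, we may assume $k:=k_L\subseteq k_M$. By Fact \ref{tame}(ii), we may assume that $L/k$ has finite transcendence degree, and we induct on this degree. The case $L=k$ is clear. Otherwise $v$ is non-trivial of finite rank. Let $w$ be its coarsening of rank $1$, with residue field $Lw$.

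\medskip\noindent\textbf{Step 1: Choosing a subfield.}
We have $\operatorname{trdeg}(Lw/k)<\operatorname{trdeg}(L/k)$. So there is a relatively algebraically closed $K\subseteq L$ with $\operatorname{trdeg}(L/K)=1$ that contains $k$ and lifts of a transcendence basis of $Lw/k$. It is tame with divisible value group. The extension $Lw/Kw$ is algebraic and $Kw$ is perfect, so Hensel's lemma gives $Kw=Lw$. In particular, $\Gamma_K$ contains the convex subgroup associated with $w$.

If $K=k$, put $N=M$. Otherwise let $N$ be a $|K|^+$-saturated elementary extension of $K$. By the induction hypothesis, it suffices to show $N\models\varphi$.

Unnest the terms of $\varphi$ and replace its witnesses in the residue sort by parameters. We obtain a tuple $f$ in $L$ and a quantifier-free formula $\psi(Z)$ of valued fields over $k$, true of $f$, with the following property: $\varphi$ holds in $N$ as soon as some tuple $z$ in $N$ satisfies $\psi(z)$ and $\res(z_i)=\res(f_i)$ for all $i$. By Fact \ref{tame}(iii), $f$ lies in a subfield $F=K(x)^h$ of type (a) or (b). If $K=k$, the type is (a).

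\medskip\noindent\textbf{Step 2: Passing to polynomials.}
Put $A=K[x,x^{-1}]$ in case (a) and $A=K[x]$ in case (b). Every non-zero element of $A$ is a unit of $A$ times some $1-h$, where $h\in A$ and $w(h)>0$. In case (a) this holds because $w(x)$ is not torsion modulo $wK$, by Step 1. In case (b) it holds because $F/K$ is immediate for $w$. Since $w$ has rank $1$, geometric series show that $A$ is $w$-dense in $K(x)$, and hence in the $w$-henselization of $K(x)$. The latter has $w$-residue field $Kw$, which is henselian for the valuation induced by $v$. So it is $v$-henselian and contains $F$.

We can therefore choose $P_i(x)\in A$ with $f_i-P_i(x)\in\m_F$. Let $\chi(X)$ be the formula
$$\exists Z\,\Big(\psi(Z)\wedge\bigwedge_i v(Z_i-P_i(X))>0\Big).$$
It holds of $x$ in $F$. It suffices to find $y\in N$ satisfying $\chi$ with $\res(P_i(y))=\res(P_i(x))$ for all $i$.

\medskip\noindent\textbf{Step 3: Choosing a value.}
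After possibly translating $x$, we find $\gamma\in\Gamma_N\setminus\Gamma_K$ with these two properties:
\begin{enumerate}[label=(\arabic*)]
\item $\chi(y)$ holds for all $y\in N$ with $v(y)=\gamma$.
\item If $bx^m\in A$, with $b\in K$, and $v(b)+m\gamma>0$, then $v(bx^m)>0$.
\end{enumerate}
In case (a), embed $\Gamma_F$ in $\Gamma_N$ over $\Gamma_K$ and let $\gamma$ be the image of $v(x)$.

In case (b), Fact \ref{kap} shows that the conditions $v(z-b)=v(x-b)$, for $b\in K$, imply $\chi(z)$ in every henselian extension of $K$. By compactness, finitely many of them suffice. Let $\beta$ be the largest value $v(x-b)$ among these, and choose $a\in K$ with $v(x-a)>\beta$. Then $v(z-a)>\beta$ implies $\chi(z)$. Replace $x$ by $x-a$, adjusting $P_i$ and $\chi$, and choose $\gamma\in\Gamma_N\setminus\Gamma_K$ with $\beta<\gamma<v(x)$. Now (1) holds, and (2) holds because $m\geq0$.

\medskip\noindent\textbf{Step 4: Matching the residues.}
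Give $K(X)$ the valuation with $v(X)=\gamma$. As $K$ is perfect, each $P_i$ is a constant plus a sum of terms $(bX^m)^{p^e}$ with $m$ non-zero in $k$. For each $m$, choose a basis with distinct values for the $k$-span of the coefficients $b$ that occur. This gives monomials $g_j$ with distinct non-zero values and with exponents non-zero in $k$, such that each $P_i$ is a constant plus a $k$-linear combination of powers $g_j^{p^e}$.

By Lemma \ref{move}, there is $y\in N$ with $v(y)=\gamma$ and $\res(g_j(y))=\res(g_j(x))$ whenever $v(g_j)<0$. When $v(g_j)>0$, both sides vanish by (2). Since $L$ and $N$ are Frobenius, we get $\res(P_i(y))=\res(P_i(x))$. By (1), $y$ satisfies $\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{B}(i)}
Let $T$ be the theory of non-trivially valued tame Frobenius models with divisible value group whose residue field has the same existential theory as $k$. Its axioms are computable from that existential theory. By Proposition \ref{transfer}, all models of $T$ satisfy the same existential sentences.

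The perfect hull $\tilde k$ of $k$ has the same existential theory as $k$, since a power of Frobenius moves any finite tuple into $k$. So $\tilde K=\tilde k(\!(t^{\Q\Gamma})\!)$ is a model of $T$. It contains $K$, and Proposition \ref{transfer} shows that $K$ and $\tilde K$ have the same existential theory. We can therefore decide an existential sentence in $K$ by searching for a proof of it, or of its negation, from $T$. The converse reduction is clear, as $k$ is a sort of $K$.\qed

\section{Ax--Kochen--Ershov principles in characteristic zero}
All residue fields in this section have characteristic $0$. So henselian fields have no proper immediate algebraic extensions, and derivations extend uniquely to algebraic extensions. Since we now allow parameters, the reduction to rank $1$ used above is not available. We use derivations instead.

\subsection{Extending embeddings}
\begin{Lemm}\label{der}
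Let $E$ be a valued field which is the fraction field of a ring $A$. Let $\partial$ be a derivation of $E^h$, and let $S\subseteq\Gamma_E$. Suppose that for every $f\in A$ there is $\gamma\in S$ with $v(\partial f)\geq v(f)-\gamma$. Then the same holds for every $f\in E^h$.
\end{Lemm}
\begin{proof}
Taking logarithmic derivatives, we see that the property passes to products and quotients. So it holds on $E$, and it remains to check it for units of $\Oo_{E^h}$. This ring is ind-\'etale over $\Oo_E$. Hence $\partial(\Oo_{E^h})$ lies in the $\Oo_{E^h}$-module generated by $\partial(\Oo_E)$, as needed.
\end{proof}

\begin{Lemm}\label{step}
Let $K$ be a henselian field with lift $k$, contained in a henselian model $M$. Let $F=K(x)^h$ be of type (a) or (b) as in Fact \ref{tame}(iii), and let $\theta:\Gamma_F\to\Gamma_M$ be an embedding over $\Gamma_K$. Let $f_1,\dots,f_n\in F$ be $k$-linearly independent over $K+\Oo_F$, and let $c_1,\dots,c_n\in k_M$. Then there are $M^*\succeq M$ and a valued $K$-embedding $\tau:F\to M^*$ inducing $\theta$ with $\res(\tau f_i)=c_i$ for all $i$.
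\end{Lemm}
\begin{proof}
We may change the $k$-basis of the span of the $f_i$, and add elements of $K$ to them, if we adjust the $c_i$ accordingly.

\medskip\noindent\textbf{Case (a).} For $f\in F\setminus K$, the extension $K(f)/K$ is not immediate. Otherwise $f$ would be transcendental, $F/K(f)$ would be algebraic, and $\Gamma_F/\Gamma_K$ would be torsion. So $\nu(f)=\max v(f-K)$ exists. As $k_F=k$, we have $\nu(f)\notin\Gamma_K$, and two elements with the same $\nu$ have a non-trivial $k$-linear combination with larger $\nu$. We may thus assume that the values $v(f_i)=\nu(f_i)$ are distinct. They are negative by independence, and Lemma \ref{move} applies with $M^*=M$.

\medskip\noindent\textbf{Case (b).} Write $f'=df/dx$ for the derivative over $K$.

\smallskip\noindent\textbf{Claim:} If $f\in F$ and $f\notin K+\Oo_F$, then $-v(f')>v(x-a)$ for all $a\in K$.

\smallskip
We have $F=K(f)^h$. For each $\alpha$ algebraic over $K$ there is $b\in K$ with $v(f-\alpha)\leq v(f-b)$, since otherwise $\alpha$ would be transcendental by Fact \ref{kap}. Factoring into linear factors, we find for each $h\in K[f]$ some $b\in K$ with
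$$v(dh/df)\geq v(h)-v(f-b).$$
By Lemma \ref{der}, the same is true for each $h\in F$. Take $h=x-a$. As $v(f-b)<0$, the claim follows.

\smallskip
By Fact \ref{kap} and compactness, after passing to an elementary extension of $M$ we may assume that $F\subseteq M$ as valued fields. Differentiation is injective on the span of the $f_i$, so we may assume that the $v(f_i')$ are distinct. The set $v(x-K)$ has no maximum. By the claim and compactness, there are $M^*\succeq M$ and $\gamma\in\Gamma_{M^*}$, not torsion modulo $\Gamma_M$, such that
$$v(x-a)<\gamma<-v(f_i')\qquad\text{for all $a\in K$ and all $i$}.$$
Let $M'=M(\delta)^h$ with $v(\delta)=\gamma$. By Fact \ref{kap}, $x\mapsto x+\delta$ defines a valued $K$-embedding $\sigma:F\to M'$.

The derivation $D=d/d\delta$ of $M'$ over $M$ satisfies $D(\sigma f)=\sigma(f')$. By Lemma \ref{der}, it also satisfies $v(Dg)\geq v(g)-\gamma$. So $v(Dg)\geq-\gamma$ for all $g\in M+\Oo_{M'}$. On the other hand, for $\lambda_i\in k_M$ not all zero,
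$$v\Big(D\sum_i\lambda_i\sigma(f_i)\Big)=\min_{\lambda_i\neq0}v(f_i')<-\gamma .$$
Hence the $\sigma(f_i)$ are $k_M$-linearly independent over $M+\Oo_{M'}$. Case (a), applied to $M'/M$, gives a valued $M$-embedding $\tau':M'\to M^*$ with $\res(\tau'\sigma f_i)=c_i$. Take $\tau=\tau'\sigma$.
\end{proof}

\begin{Prop}\label{embed}
Let $K\subseteq L$ be henselian models with $k_K=k_L$ and $\Gamma_L/\Gamma_K$ torsion-free. Let $M$ be an $|L|^+$-saturated henselian model containing $K$ as a submodel, and let $\theta:\Gamma_L\to\Gamma_M$ be an embedding over $\Gamma_K$. Then there is an $L_{\res,\iota}$-embedding $L\to M$ over $K$ that induces $\theta$.
\end{Prop}
\begin{proof}
The hypotheses imply that $K$ is relatively algebraically closed in $L$. By Zorn's lemma and Fact \ref{tame}(ii), we may assume $\operatorname{trdeg}(L/K)=1$. By saturation, it suffices to treat finitely many elements of $L$ at a time, and we may use an elementary extension of $M$. These elements lie in a subfield $F=K(x)^h$ as in Fact \ref{tame}(iii). Choose a basis $f_1,\dots,f_n$ of their $k_K$-span modulo $K+\Oo_F$, and apply Lemma \ref{step} with $c_i=\res(f_i)$. The resulting embedding preserves $\res$ on $K+\Oo_F$ automatically, hence on all the given elements.
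\end{proof}

\subsection{Existential closedness}
\begin{Theo}\label{ake}
Let $K\subseteq L$ be henselian non-trivially valued models of characteristic $0$ with $k_K\ec k_L$ and $\Gamma_K\ec\Gamma_L$.
\begin{enumerate}
\item If $k_K=k_L$, then $K\ec L$ in $L_{\res,\iota}$.
\item Let $C\supseteq k_K$ be a relatively algebraically closed subfield of $K$ of rank at most $1$. Every existential $L_{\res,\iota}$-sentence with parameters in $C$ that holds in $L$ holds in $K$.
\item In all cases, $K\ec L$ in $L_{\res}$.
\end{enumerate}
\end{Theo}
\begin{proof}
Put $k=k_K$. Let $M\succeq K$ be $|L|^+$-saturated. Fix embeddings $k_L\subseteq k_M$ over $k$ and $\Gamma_L\to\Gamma_M$ over $\Gamma_K$. The group $\Gamma_L/\Gamma_K$ is torsion-free, so (i) follows from Proposition \ref{embed}.

\medskip
(ii) By Fact \ref{lift}, the subfield $C'=(Ck_L)^h$ of $L$ has a valued embedding in $M$ over $C$ and $k_L$. By linearity, it preserves $\res$ on $A=C\otimes_kk_L$. Every non-zero element of $A$ has the form $b\beta(1-h)$ with $b\in C$, $\beta\in k_L$ and $h\in A\cap\m_L$. As the rank is at most $1$, it follows that $C'=A+\m_{C'}$. So $\res$ is preserved on $C'$. Since $\Gamma_L/\Gamma_C$ is torsion-free, Proposition \ref{embed} extends the embedding to $L$.

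\medskip
(iii) By (i) we have $(Kk_L)^h\ec L$, so we may assume $L=(Kk_L)^h$ and $k_L\ne k$. By Fact \ref{lift}, we may regard $L$ as a valued subfield of $M$. The map $\res_L$ need not be the restriction of $\res_M$.

Let $\varphi$ be an existential $L_{\res}$-sentence over $K$ that holds in $L$. Its witnesses in the field sort lie in $F=(Kk')^h$, for some finitely generated $k'/k$ inside $k_L$ with a transcendence basis $X_1,\dots,X_d$, $d\geq1$. We construct a model $M'$ with $M\ec M'$ and a value-preserving $K$-embedding $\sigma:F\to M'$ such that
\begin{equation}\label{goal}
\res_{M'}(\sigma f)=\res_L(f)\qquad\text{for all }f\in F.
\end{equation}
Then $\sigma$, together with the inclusions of $k_L$ and $\Gamma_K$, shows that $\varphi$ holds in $M'$. Hence it holds in $M$ and in $K$.

\medskip\noindent\textbf{Step 1: The field $M'$.}
Let $s\in K$ have least positive value if such an element exists, and let $s=1$ otherwise. Put $\Delta=\Z v(s)$. This is a convex subgroup of every elementary extension of $\Gamma_K$. By compactness, some elementary extension of $\Gamma_M$ contains $\gamma_1,\dots,\gamma_d$ that are $\Z$-independent over $\Gamma_M$ and satisfy
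$$\Delta<\gamma_i,\qquad n\gamma_i<\beta\quad\text{for all $n\geq1$ and all $\beta\in\Gamma_M$ with $\beta>\Delta$}.$$
Indeed, finitely many of these conditions are met by suitable large multiples of $v(s)$ if $\Delta\neq0$, and by suitable small positive elements if $\Delta=0$.

Let $M'=M(\delta_1,\dots,\delta_d)^h$ with $v(\delta_i)=\gamma_i$. Then $k_{M'}=k_M$ and $\Gamma_M\ec\Gamma_{M'}$. By (i), $M\ec M'$ for \textit{every} total residue map on $M'$ extending $\res_M$. Put $\gamma=\max\gamma_i$ and
$$R=\{g\in M':v(g)\geq-n\gamma\text{ for some }n\geq 1\}.$$
By the choice of the $\gamma_i$,
\begin{equation}\label{bounded}
R\cap F=\m_F+\sum_{j\geq0}k's^{-j}.
\end{equation}

\medskip\noindent\textbf{Step 2: The embedding $\sigma$.}
By Hensel's lemma, $X_i\mapsto X_i+\delta_i$ extends to a $k$-embedding $\sigma:k'\to k_M(\delta)^h$ with $v(\sigma\beta-\beta)>0$ for all $\beta\in k'$. The value group of $k_M(\delta)^h$ meets $\Delta$ trivially, so in fact
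\begin{equation}\label{close}
v(\sigma\beta-\beta)>\Delta\qquad\text{for all }\beta\in k'.
\end{equation}
Extend $\sigma$ $K$-linearly to $K\otimes_kk'$. By Fact \ref{lift}, $v(\sigma f-f)>v(f)$ for all non-zero $f$ in this ring. So $\sigma$ extends to a value-preserving $K$-embedding of $F$ into the subfield $N=(Kk_M)(\delta)^h$ of $M'$.

Let $\partial_i=\partial/\partial X_i$ on $F$ over $K$, and let $D_i=\partial/\partial\delta_i$ on $M'$ over $M$. Then $D_i\sigma=\sigma\partial_i$. By Lemma \ref{der}, we have $v(\partial_if)\geq v(f)$ and $D_i(R)\subseteq R$.

\medskip\noindent\textbf{Claim 1:} If $f\in F$ and $\partial_if\in R$ for all $i$, then $f\in K+R$.

\smallskip
Assume $f\notin K$. The extension $K(f)/K$ is not immediate. Otherwise $F/K(f)$ would have transcendence degree $d-1$ and residue transcendence degree $d$. So we can choose $a\in K$ with $v(f-a)$ maximal. Write $f-a=b(\beta+h)$ with $b\in K^\times$, $\beta\in k'^\times$ and $h\in\m_F$. By maximality $\beta\notin k$, so $\beta$ is transcendental over $k$ and $\partial_i\beta\neq0$ for some $i$. Then $v(f-a)=v(b)=v(\partial_if)$, which proves the claim.

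\medskip\noindent\textbf{Claim 2:} If $f_1,\dots,f_n\in F$ are $k$-linearly independent over $K+R$, then $\sigma f_1,\dots,\sigma f_n$ are $k_M$-linearly independent over $M+R$.

\smallskip
Suppose not. Applying the $D_i$ to a relation shows that the $k_M$-vector space
$$V=\Big\{\lambda\in k_M^n:\ \sum_l\lambda_l\,\sigma(\partial_if_l)\in R\text{ for all }i\Big\}$$
is non-zero. Let $\partial$ be any $k$-derivation of $k_M$. Extend it to $N$ by $\partial K=0$ and $\partial\delta_i=-\partial X_i$. Lemma \ref{der}, applied to $(K\otimes_kk_M)[\delta]$, gives $v(\partial g)\geq v(g)-\gamma$. So $\partial$ preserves $R\cap N$. Moreover $\partial$ kills $K$ and each $X_i+\delta_i$, hence it kills $\sigma(F)$. It follows that $\partial V\subseteq V$.

Choose a non-zero $\lambda\in V$ of minimal support, with one coordinate equal to $1$. Then $\partial\lambda=0$ for every such $\partial$. As $k$ is relatively algebraically closed in $k_M$, we get $\lambda\in k^n$. Now $f=\sum\lambda_lf_l$ has $\partial_if\in R$ for all $i$, since $\sigma$ preserves values. By Claim 1, $f\in K+R$, a contradiction.

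\medskip\noindent\textbf{Step 3: The total residue map.}
The map $\res_M$ and the residue map of $M'$ agree on $\Oo_M$, so they define a $k_M$-linear form on $M+\Oo_{M'}$. Let $(f_l)$ be a $k$-basis of a complement of $K+(R\cap F)$ in $F$. By Claim 2, the form extends to a $k_M$-linear form $\res_{M'}$ on $M'$ with $\res_{M'}(\sigma f_l)=\res_L(f_l)$.

Equation \eqref{goal} now holds for the $f_l$, on $K$ and on $\m_F$. For $\beta\in k'$, \eqref{close} gives
$$\res_{M'}(\sigma(\beta s^{-j}))=\res_M(\beta s^{-j})=\beta\res_K(s^{-j})=\res_L(\beta s^{-j}).$$
By \eqref{bounded} and linearity, \eqref{goal} holds on all of $F$.
\end{proof}

\begin{rem}
By (ii), every algebraically closed model of characteristic $0$ and rank $1$, such as $\C\{\!\{t\}\!\}$, is an existentially closed model of $\VF$. The argument of \cite[\S\S1.3--1.4]{Kar} shows that an ultrapower of $\C\{\!\{t\}\!\}$ by a non-principal ultrafilter on $\mathbb N$ is not. So $\iota$ cannot be added in (iii).
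\end{rem}

\subsection{Proofs of Theorems \ref{B}(ii) and \ref{C}}
Let $T_0$ be the $L_{\res,\iota,t}$-theory of henselian models of characteristic $0$ with $t\neq0$ and $v(t)>0$ such that, for all $m,n\geq1$:
\begin{itemize}
\item if $v(t)$ is divisible by $n$, then $t$ has an $n$-th root;
\item if $s^n=t$, then $\res(s^{-m})=0$.
\end{itemize}
These axioms are computable, and they hold in the Hahn and Puiseux fields of characteristic $0$.

\begin{Lemm}\label{base}
Let $L,M\models T_0$, with $M$ being $|L|^+$-saturated. Any pair of embeddings $k_L\to k_M$ and $(\Gamma_L,v(t))\to(\Gamma_M,v(t))$ is induced by an $L_{\res,\iota,t}$-embedding $L\to M$.
\end{Lemm}
\begin{proof}
Let $S=\{n\geq 1:v(t)\in n\Gamma_L\}$, which is directed under divisibility. For $n\in S$, the sets of $n$-th roots of $t$ in $L$ and in $M$ are finite and non-empty. So both fields contain compatible systems $(t^{1/n})_{n\in S}$. The subfield $L_0=k_L(t^{1/n}:n\in S)^h$ of $L$ therefore has a valued embedding in $M$, compatible with the given maps. The Laurent polynomials over $k_L$ in the $t^{1/n}$ are dense in $L_0$. On them, $\res$ is the constant term in both $L$ and $M$. So the embedding preserves $\res$. Since $\Gamma_L/\Gamma_{L_0}$ is torsion-free, Proposition \ref{embed} applies.
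\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Add to $T_0$ the existential and the universal sentences true in $k$ and in $(\Gamma,1)$. By Lemma \ref{base}, each model of the resulting theory embeds in an elementary extension of any other model. So this theory decides every existential sentence. It holds in $K$, and its axioms are computable from the two given existential theories. The converse reduction is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $T$ consist of $T_0$ and the complete theories of $k$ and $(\Gamma,1)$. It is computably axiomatized and holds in $K$. Let $L,L'\models T$. By Lemma \ref{base}, we may assume that $L\subseteq M$ for some $M\succeq L'$, with $k_L\preceq k_M$ and $\Gamma_L\preceq\Gamma_M$.

Suppose that $L\models\exists x\forall z\,\psi(x,z)$, with $\psi$ quantifier-free, and fix a witness $x$. We claim that $M\models\forall z\,\psi(x,z)$ in each of the following cases.
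\begin{enumerate}[label=(\arabic*)]
\item $\psi$ is an $L_{\res,t}$-formula, and $x$ and $z$ are arbitrary tuples. This is Theorem \ref{ake}(iii).
\item $\psi$ is an $L_{\res,\iota}$-formula, $x$ is a single element and $z$ is an arbitrary tuple. The relative algebraic closure of $k_L(x)$ in $L$ has rank at most $1$, so Theorem \ref{ake}(ii) applies.
\end{enumerate}
So all models of $T$ agree on these sentences and on existential sentences. Hence $T$ decides them and their negations. This proves the decidability assertions in (i) and (ii).

If $Q_2,\dots,Q_n$ are not all equal, the prefix has a subsequence $\exists\exists\forall$, $\forall\exists\forall$, $\forall\forall\exists$ or $\exists\forall\exists$. The first two are undecidable by Theorem \ref{A}, and the last two are their negations. Theorem \ref{A} also gives the undecidability assertion in (ii).
\end{proof}

\subsection{Complex residues}
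The complex residue at $0$ is given by $\operatorname{Res}_0(f)=\res(tf)$. Theorem \ref{B}(ii) therefore solves the corresponding version of Hilbert's tenth problem.

\begin{cor}
There is an algorithm which decides whether a finite system of polynomial equations and inequations over $\Q[t]$, in unknowns $f_1,\dots,f_n$ and their residues $\operatorname{Res}_0(f_1),\dots,\operatorname{Res}_0(f_n)$, has a solution in $\C(\!(t)\!)$.\qed
\end{cor}

\begin{thebibliography}{ADF23}
\bibitem[ADF23]{ADF} S. Anscombe, P. Dittmann and A. Fehm, \textit{Axiomatizing the existential theory of $\F_q(\!(t)\!)$}, Algebra Number Theory 17 (2023), 2013--2032.
\bibitem[AF16]{AF} S. Anscombe and A. Fehm, \textit{The existential theory of equicharacteristic henselian valued fields}, Algebra Number Theory 10 (2016), 665--683.
\bibitem[AF26]{AF26} S. Anscombe and A. Fehm, \textit{Existential fragments of theories of henselian valued fields}, arXiv:2601.17395.
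\bibitem[BDL80]{BDL} J. Becker, J. Denef and L. Lipshitz, \textit{Further remarks on the elementary theory of formal power series rings}, in: Model Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980, 1--9.
\bibitem[BGG97]{BGG} E. B\"orger, E. Gr\"adel and Y. Gurevich, \textit{The Classical Decision Problem}, Springer, 1997.
\bibitem[DS03]{DS} J. Denef and H. Schoutens, \textit{On the decidability of the existential theory of $\F_p[\![t]\!]$}, in: Valuation Theory and its Applications II, Fields Inst. Commun. 33, 2003, 43--60.
\bibitem[Gur76]{Gur} Y. Gurevich, \textit{The decision problem for standard classes}, J. Symbolic Logic 41 (1976), 460--464.
\bibitem[Kap42]{Kap} I. Kaplansky, \textit{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.
\bibitem[Kar22]{Kar} K. Kartas, \textit{Valued fields with a total residue map}, arXiv:2203.02374.
\bibitem[Kuh16]{Kuh} F.-V. Kuhlmann, \textit{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. 719 (2016), 1--43.
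\end{thebibliography}
\end{document}
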